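\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{nota}[prop]{Notation}
\newtheorem{rem}[prop]{Remark}
\newcommand{\D}{\mathrm D}
\newcommand{\I}{\mathrm I}
\newcommand{\K}{\mathcal K}
\newcommand{\Lie}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\ts}{\mathsf T}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Tent}{T_{\mathrm{ent}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Entropy dissipation and mixing times for degenerate stochastic differential equations via heat-averaged Fisher information}
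\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider degenerate stochastic differential equations (SDEs) whose coefficients are Killing fields of a compact manifold. This class contains every left-invariant SDE on a compact Lie group. Under H\"ormander's condition alone, in any step and without reversibility, we prove that the Kullback--Leibler divergence contracts by the factor $e^{1-t/T}$, where $T$ is obtained from a finite linear system. On a compact simple group of dimension $n$, the total variation mixing time is at most $T(\log n+\log\log n+10)$. It lies between $\tau/2$ and $C\tau\, n\log n$, where $C$ is universal and $1/\tau$ is the least nonzero singular value of an explicit matrix. The exponent of $n$ is optimal. As applications, nearest-neighbor Brownian rotations mix on $SO(N)$ in time of order $N^2\log N$, and Brownian quantum circuits on $q$ qubits mix in time $4^{q+o(q)}$.
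\end{abstract}

\tableofcontents

\section{Introduction}
Let $X_0,\dots,X_k$ be vector fields on a manifold $M$, and let $(W^1,\dots,W^k)$ be a Brownian motion. Our object is the Stratonovich equation
\begin{equation}\label{SDE}
dx_t=X_0(x_t)\,dt+\sqrt2\sum_{i=1}^kX_i(x_t)\circ dW^i_t .
\end{equation}
The number $k$ may be far smaller than the dimension of $M$, so that the noise reaches most directions only through Lie brackets. On Lie groups, such equations describe the sampling of random rotations and the evolution of quantum systems under a few random Hamiltonians. The basic problem is to compute, from the coefficients, the time that the law of $x_t$ needs to reach equilibrium.

For non-degenerate noise, the calculus of Bakry and \'Emery \cite{BE} bounds this time in terms of curvature. Baudoin and Garofalo \cite{BG} extended it to a class of degenerate operators by adding a second, vertical gradient. Feng and Li \cite{FL} removed a commutation hypothesis from that theory. They use a Fisher information with an auxiliary matrix $z$ as Lyapunov functional, and they obtain a curvature matrix whose smallest eigenvalue bounds the rate. They name the convergence analysis of general SDEs on Lie groups, and its link with quantum SDEs, as an open direction. Three difficulties arise there. The matrix $z$ has to be guessed, with no guarantee that any choice gives positive curvature. The Lyapunov argument bounds the entropy by the initial Fisher information, not by the initial entropy. Finally, it gives no bound for a process started at a point.

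This paper resolves all three difficulties when the $X_i$ are Killing fields of a compact manifold, and so for all left-invariant SDEs on compact Lie groups. We find the auxiliary matrix by solving a linear equation, and this succeeds exactly under H\"ormander's condition. We then integrate the Lyapunov functional along the Riemannian heat flow, which removes all derivatives from the estimate (Theorem \ref{thm:entropy}). The resulting rate is correct up to a factor of the order of the dimension, whatever the sizes of the coefficients (Theorem \ref{thm:group}). The same auxiliary matrix controls the Malliavin covariance, and this gives the mixing time from a point (Theorem \ref{thm:mixing}). We do not treat nonconstant potentials or the non-compact examples of \cite{FL}.

For one fixed hypoelliptic equation on a compact group, exponential convergence is classical, and the issue is the rate. Heat kernel bounds that are uniform in the coefficients were proved in the reversible case on $SU(2)$ and on quotients of $SU(2)\times\mathbb R^m$ \cite{EGS1,EGS2}; see \cite{Lauret} for eigenvalue bounds on other groups. Entropy decay for sub-Laplacians is derived from bounds on the heat kernel in \cite{GJLL}. Sharp mixing times in high dimension are known for bi-invariant Brownian motion \cite{Meliot}. For Brownian quantum circuits, \cite{Onorati} estimates the convergence of moments of a given order. We know of no earlier bound on the entropy decay or the mixing time of a general degenerate left-invariant SDE that is polynomial in the dimension.

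Several ingredients come from earlier work. Adding a twisted Fisher information to the entropy is Villani's method \cite{Villani}. Arnold and Erb \cite{AE} choose the twist by a matrix Lyapunov inequality when the drift is linear. We compute the dissipation by varying the Fisher information along flows, as Guillen and Silvestre do in \cite{GS}. Passing from Fisher information to entropy along a commuting heat flow appears in \cite{CLL,BHL}, in settings where the Fisher information satisfies a closed inequality. The plan of combining a contraction estimate with the non-degeneracy of a random Jacobian comes from work on Kac's walk \cite{Oliveira,PS}. The use of singular values for non-reversible generators follows \cite{Chatterjee}.

Section \ref{sec:main} states the results, and Section \ref{sec:ex} applies them to three examples. Section \ref{sec:lyap} contains the Lyapunov analysis. Section \ref{sec:Z} constructs the auxiliary tensor, and Section \ref{sec:point} treats convergence from a point. Section \ref{sec:further} derives a transport inequality and a bound in control theory. The appendix proves the lower bound behind the optimality statements.

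\section{Main results}\label{sec:main}

\subsection{Setting}
Let $M$ be a compact connected Riemannian manifold without boundary. We write $\pi$ for its normalized volume, $S$ for the inverse of its metric, and $Q_s=e^{s\Delta}$ for its heat semigroup. A \emph{tensor} is a smooth field of symmetric bilinear forms on $T^*M$, and $\preceq$ is the pointwise order. The diffusion tensor of \eqref{SDE} is
\[
A=\sum_{i=1}^kX_i\otimes X_i .
\]

\noindent\textbf{Assumption (isometric coefficients).} The fields $X_0,\dots,X_k$ are Killing fields.
\medskip

Then $x_t=\phi_t(x_0)$ for a random isometry $\phi_t$. If $x_0$ has density $\rho_0$ with respect to $\pi$, then $x_t$ has density $\rho_t=\E[\rho_0\circ\phi_t^{-1}]$. Hence $\pi$ is invariant. The map $\rho_0\mapsto\rho_t$ commutes with $Q_s$ and preserves smoothness and positivity. The generator is $L=X_0+\sum_{i\ge1}X_i^2$, and the Fokker--Planck equation is
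\begin{equation}\label{FP}
\partial_t\rho_t=-X_0\rho_t+\sum_{i=1}^kX_i^2\rho_t .
\end{equation}
We use H\"ormander's condition in the form that allows brackets with the drift.
\begin{itemize}
\item[(H)] The fields $[X_{j_1},[\cdots,[X_{j_m},X_i]\cdots]]$, with $m\ge0$, $1\le i\le k$ and $0\le j_1,\dots,j_m\le k$, span every tangent space.
\end{itemize}

For a density $\rho$ and a tensor $Z$, the Kullback--Leibler divergence and the $Z$-Fisher information are
\[
\D(\rho)=\int\rho\log\rho\,d\pi,\qquad \I_Z(\rho)=\int Z(d\log\rho,d\log\rho)\,\rho\,d\pi .
\]
By convexity, $\D(\rho_t)$ is nonincreasing. We fix $\beta>0$ for which the \emph{elliptic} log-Sobolev inequality
\begin{equation}\label{LSI}
\D(\rho)\le\frac1{2\beta}\I_S(\rho)
\end{equation}
holds. Such a $\beta$ always exists, and any positive lower bound for the Ricci curvature is admissible \cite{BE,BGL}.

\begin{defn}
The \emph{entropy time} $\Tent$ is the least constant such that
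\[
\int_0^\infty\D(\rho_t)\,dt\le\Tent\,\D(\rho_0)\qquad\text{for all densities }\rho_0 .
\]
The \emph{mixing time} $\tmix$ is the infimum of the times $t$ such that $\|\mathrm{Law}(x_t)-\pi\|_1\le\frac12$ for every initial law. Here $\|\nu\|_1=\sup_{|f|\le1}|\nu(f)|$.
\end{defn}

Lemma \ref{lem:int} below shows that
\begin{equation}\label{decay}
\D(\rho_t)\le e^{1-t/\Tent}\,\D(\rho_0).
\end{equation}
Conversely, a bound of this form with $T$ in place of $\Tent$ implies $\Tent\le2T$.

\subsection{Main result}
\begin{defn}
Let $\Lie_X$ denote the Lie derivative. For a tensor $Z$, put
\[
\K Z=\Lie_{X_0}Z+\sum_{i=1}^k\Lie_{X_i}^2Z,\qquad \mathfrak R=A-\K Z .
\]
\end{defn}
The tensor $Z$ plays the role of the matrix $zz^\ts$ in \cite{FL}, and $\mathfrak R$ plays the role of the curvature matrix.

\begin{theorem}[Entropy dissipation]\label{thm:entropy}
\emph{(a)} Suppose that a tensor $Z$ and constants $\theta\ge0$, $\kappa>0$ satisfy
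\begin{equation}\label{cond}
0\preceq Z\preceq\theta S,\qquad \mathfrak R\succeq\kappa S .
\end{equation}
Put
\begin{equation}\label{defT}
T=\frac1\kappa\Big(\theta+\frac1{2\beta}\Big).
\end{equation}
Then $\Tent\le T$. In particular, for every density $\rho_0$ and every $t\ge0$,
\[
\D(\rho_t)\le e^{1-t/T}\,\D(\rho_0).
\]
\emph{(b)} Such $Z,\theta,\kappa$ exist if and only if \emph{(H)} holds. In that case one obtains $Z$ by solving a finite system of linear equations.
\end{theorem}
Part (a) is proved in Section \ref{sec:lyap}, and part (b) in Section \ref{sec:Z}. When $A=S$, the choice $Z=0$ gives the Bakry--\'Emery rate $2\beta$.

\begin{nota}\label{nota}
Let $M=G$ be a compact connected semisimple Lie group of dimension $n$. Let $X_0,\dots,X_k\in\g$ be left-invariant fields satisfying (H). They are Killing fields for every bi-invariant metric. We choose the metric whose inverse is the average of the noise,
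\[
S=\sum_{i=1}^k\int_G\Ad(g)X_i\otimes\Ad(g)X_i\,d\pi(g).
\]
In an orthonormal basis of $\g$, left-invariant tensors are symmetric $n\times n$ matrices. We have $S=I$, $\tr A=n$, and
\[
\K Z=[\ad X_0,Z]+\sum_{i=1}^k[\ad X_i,[\ad X_i,Z]] .
\]
We take for $\beta$ the least Ricci curvature, $\beta=\frac14\min_{|\xi|=1}\|\ad\xi\|_{\HS}^2$. Let $1/\tau$ be the least nonzero singular value of $\K$, acting on symmetric matrices with the Hilbert--Schmidt norm. Let $Y\perp\ker\K$ solve
\begin{equation}\label{lyapeq}
\K Y=A-I,
\end{equation}
and put
\[
T_*=\lambda_{\max}(Y)-\lambda_{\min}(Y)+\frac1{2\beta}.
\]
Section \ref{sec:Z} shows that $S$ is positive definite and that $Y$ exists. The matrix $Z=Y-\lambda_{\min}(Y)I$ satisfies \eqref{cond} with $\kappa=1$ and $T=T_*$.
\end{nota}

\begin{theorem}[The rate on a compact Lie group]\label{thm:group}
In the setting of Notation \ref{nota},
\[
\frac\tau3\le\Tent\le T_*\le7n\tau .
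\]
\end{theorem}

\begin{theorem}[Convergence in $L^1$ distance from any initial law]\label{thm:mixing}
In the setting of Notation \ref{nota}, suppose that $\g$ is simple. Let $Z$ be a symmetric matrix satisfying \eqref{cond}, and define $T$ by \eqref{defT}. Then $\kappa\le1$, and for every initial law and every $t\ge0$,
\begin{equation}\label{TV}
\|\mathrm{Law}(x_t)-\pi\|_1\le18\sqrt{n\Big(1+\frac tT+\log\frac1\kappa\Big)}\;e^{-t/(2T)} .
\end{equation}
Consequently $\tmix\le T\big(\log n+\log\log(n/\kappa)+10\big)$, and
\[
\frac\tau2\le\tmix\le7n\tau\,(\log n+\log\log n+10).
\]
\end{theorem}
These two theorems are proved in Sections \ref{sec:Z} and \ref{sec:point}.

\begin{rem}[Optimality]
The constants do not depend on the group, on the number or the sizes of the fields, or on the step. In neither theorem can the factor $n$ in front of $\tau$ be replaced by $Cn^{1-\varepsilon}$. Indeed, Proposition \ref{prop:circuit} gives equations with $\tau$ bounded and $\Tent,\tmix\ge n^{1-o(1)}$. The factor $\log n$ in the bound of $\tmix$ by $T$ is also needed, by Proposition \ref{prop:graph}.
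\end{rem}

\section{Examples}\label{sec:ex}
In this section we write left-invariant tensors as quadratic polynomials in a basis of $\g$. The operator $\Lie_X$ acts on them as the derivation that extends $\ad X$. The letters $c,C$ denote universal positive constants.

\subsection{One noise and one drift on $SO(3)$}
Let $[e_1,e_2]=e_3$, cyclically. Take $X_1=\sqrt\nu\,e_1$ and $X_0=\omega e_3$, with $\nu,\omega>0$. Here (H) holds only because of the drift.

\begin{prop}
For all $\nu,\omega>0$,
\[
\frac1{63}\Big(\frac3\nu+\frac\nu{\omega^2}\Big)\le\Tent\le\frac5\nu+\frac\nu{\omega^2}.
\]
\end{prop}
\begin{proof}
We have $A=\nu e_1^2$, $S=\frac\nu3(e_1^2+e_2^2+e_3^2)$ and $\beta=\nu/6$. Moreover,
\[
\K e_1^2=2\omega e_1e_2,\qquad \K e_3^2=2\nu(e_2^2-e_3^2),\qquad \K(e_1e_2)=\omega(e_2^2-e_1^2)-\nu e_1e_2 .
\]
Up to a multiple of $S$, the solution of $\K Y=A-S$ is therefore
\[
Y=-\frac13\Big(\frac\nu\omega e_1+e_2\Big)^2+\frac13e_2^2+\frac16e_3^2 .
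\]
The oscillation of this polynomial on the unit sphere lies between $\frac{\nu^2}{3\omega^2}$ and $\frac23+\frac{\nu^2}{3\omega^2}$. Dividing by $\nu/3$ and adding $\frac1{2\beta}=\frac3\nu$, we get $\frac3\nu+\frac\nu{\omega^2}\le T_*\le\frac5\nu+\frac\nu{\omega^2}$. Theorem \ref{thm:group} with $n=3$ gives $T_*/63\le\Tent\le T_*$.
\end{proof}
Thus the criterion detects that strong noise slows down the convergence.

\subsection{Brownian rotations along a graph}
Fix a connected graph on $\{1,\dots,N\}$, $N\ge5$, with $k$ edges. Let $R$ be the largest effective resistance between two vertices. On $SO(N)$, let $X_{ij}=E_{ij}-E_{ji}$ generate the rotations of the $(i,j)$ plane. We take no drift and one noise field $X_{ij}$ for each edge. This is the diffusion analogue of Kac's walk on the graph. For a path, H\"ormander's condition holds only at step $N-1$.

\begin{prop}\label{prop:graph}
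For every such graph, $\Tent\le NR$ and $\tmix\le CNR\log N$. For the path,
\[
cN^2\le\Tent\le N^2,
\]
and for large $N$,
\[
cN^2\log N\le\tmix\le CN^2\log N .
\]
\end{prop}
\begin{proof}
Let $p$ run over the $n=\binom N2$ pairs of vertices, and put $S_0=\sum_pX_p^2$. Then $S=\frac knS_0$. Since $\|\ad X_p\|_{\HS}^2=2(N-2)$, we have $\beta=\frac{k(N-2)}{2n}$.

For distinct $i,j,l$, we have $\Lie_{X_{ij}}^2X_{jl}^2=2(X_{il}^2-X_{jl}^2)$. Let each edge $e$ act on pairs as a transposition. Then
\[
\K\sum_pz(p)X_p^2=2\sum_p\Omega z(p)X_p^2,\qquad \Omega z(p)=\sum_e\big(z(ep)-z(p)\big).
\]
Let $\Gamma$ be the pseudo-inverse of the nonnegative graph Laplacian. The effective resistances are $r_{ij}=\Gamma_{ii}+\Gamma_{jj}-2\Gamma_{ij}$. Convexity of the quadratic form $\Gamma$ gives $\Gamma_{ii}\le\frac1N\sum_jr_{ij}\le R$, and hence $|\Gamma_{ij}|\le R$.

Put $z(i,j)=R-\Gamma_{ij}$. For $i\ne j$, we have $\sum_{l\sim i}(z(l,j)-z(i,j))=-1/N$. The quantity $\Omega z(\{i,j\})$ consists of two such sums. When $i\sim j$, the two terms in which the vertices collide are omitted, and their total is $-r_{ij}$. Therefore
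\[
\Omega z(\{i,j\})=-\frac2N+r_{ij}\mathbf 1_{i\sim j}.
\]
For $Z=\frac1{2R}\sum_pz(p)X_p^2$, we obtain $0\preceq Z\preceq S_0$ and
\[
\mathfrak R=\frac2{NR}S_0+\sum_e\Big(1-\frac{r_e}R\Big)X_e^2\succeq\frac2{NR}S_0 .
\]
So \eqref{cond} holds with $\theta=n/k$ and $\kappa=\frac{2n}{kNR}\ge2N^{-2}$. This gives $T=\frac{NR}2\big(1+\frac1{N-2}\big)\le NR$. The upper bounds follow from Theorems \ref{thm:entropy} and \ref{thm:mixing}. For the path, $R=N-1$.

For the lower bounds we use Wilson's method \cite{Wilson}. Let $\varphi$ be the first nonconstant cosine mode of the path. It satisfies $\max|\varphi_j|\le1$ and $\sum_j\varphi_j^2=N/2$, and its eigenvalue is $\lambda\le CN^{-2}$. The function $F(g)=\sum_{a,j}\varphi_a\varphi_jg_{aj}^2$ satisfies $LF=-2\lambda F$. Applying \eqref{decay} to $1+\varepsilon F$, with $\varepsilon\to0$ and then $t\to\infty$, gives $\Tent\ge1/(4\lambda)$.

Next, $|X_{ij}F|\le2|\varphi_i-\varphi_j|$, so $\sum_e(X_eF)^2\le2\lambda N$. Starting from the identity, It\^o's formula gives
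\[
\E F(x_t)=\frac N2e^{-2\lambda t},\qquad \operatorname{Var}F(x_t)\le2\int_0^te^{-4\lambda u}\,2\lambda N\,du\le N .
\]
Under $\pi$, the function $F$ has mean zero and variance at most $N$. Chebyshev's inequality gives $\tmix\ge(\log N-C)/(4\lambda)$.
\end{proof}

\subsection{Brownian quantum circuits}
Consider $q\ge2$ qubits on a line. Put $N=2^q$ and $G=SU(N)$, so that $n=4^q-1$. We take no drift. The noise fields are the matrices $\sqrt{-1}\,P$, where $P$ runs over the $15$ nontrivial Pauli matrices of each pair of neighboring qubits. Thus $k=15(q-1)$.

\begin{prop}\label{prop:circuit}
We have $\tau\le C$. As $q\to\infty$,
\[
4^{q-o(q)}\le\Tent\le C\,4^q,\qquad 4^{q-o(q)}\le\tmix\le Cq\,4^q .
\]
\end{prop}
\begin{proof}
The symmetric square of $\g$ embeds in the representation $U\mapsto U^{\otimes2}\otimes\bar U^{\otimes2}$. In this representation, let $\Pi_j$ be the average over the unitary group of qubits $j,j+1$. We use the second-moment case of \cite[Theorem 5]{BHH}: the operator $\frac1{q-1}\sum_j\Pi_j$ has norm at most $1-c/q$ on the orthogonal complement of the $G$-invariant vectors.

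The operator $-\K$ is symmetric. It is the sum of the Casimir operators of $q-1$ copies of $SU(4)$, so $-\K\succeq c\sum_j(1-\Pi_j)$. Hence $\tau\le C$. Theorems \ref{thm:group} and \ref{thm:mixing} give the upper bounds. The lower bounds are Proposition \ref{prop:lower} in the appendix.
\end{proof}

\section{Lyapunov analysis along the heat flow}\label{sec:lyap}
We first compute the dissipation of $\D+\I_Z$. We then integrate it over all scales of the heat flow.

\subsection{A Bochner formula}
\begin{prop}\label{prop:bochner}
Let $\rho_t$ be a smooth positive solution of \eqref{FP}, and put $u=\log\rho_t$. For every tensor $Z$,
\[
\frac d{dt}\big(\D+\I_Z\big)(\rho_t)=-\I_{\mathfrak R}(\rho_t)-2\sum_{i=1}^k\int Z\big(d(X_iu),d(X_iu)\big)\rho_t\,d\pi .
\]
\end{prop}
\begin{proof}
Killing fields are divergence free, so integration by parts gives $\frac d{dt}\D(\rho_t)=-\I_A(\rho_t)$.

Let $\I_Z'$ and $\I_Z''$ be the first and second variations of $\I_Z$ at $\rho=\rho_t$. Differentiating $Z(d\rho,d\rho)/\rho$ twice in a direction $\sigma$ gives
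\[
\I_Z''[\sigma,\sigma]=2\int Z\big(d(\sigma/\rho),d(\sigma/\rho)\big)\rho\,d\pi .
\]
Let $\psi_r$ be the flow of a Killing field $X$. It preserves $\pi$, so $\I_Z(\rho\circ\psi_r)=\I_{\psi_{-r}^*Z}(\rho)$. We differentiate this identity once and twice at $r=0$:
\[
\I_Z'[X\rho]=-\I_{\Lie_XZ}(\rho),\qquad \I_Z'[X^2\rho]+\I_Z''[X\rho,X\rho]=\I_{\Lie_X^2Z}(\rho).
\]
Use the first identity for $X_0$ and the second for $X_1,\dots,X_k$. By \eqref{FP},
\[
\frac d{dt}\I_Z(\rho_t)=\I_{\K Z}(\rho_t)-\sum_{i=1}^k\I_Z''[X_i\rho_t,X_i\rho_t].
\]
Adding the derivative of $\D$ proves the formula.
\end{proof}

\subsection{From Fisher information to entropy}
The next lemma is standard when $b=0$; see \cite[Theorem 8.1]{Komornik}.

\begin{lem}\label{lem:int}
Let $m\ge0$ be nonincreasing on $[0,t]$, and let $T>0$, $b\ge0$. Suppose that $\int_u^tm\le Tm(u)+b$ for all $u\in[0,t]$. Then $m(t)\le e^{1-t/T}m(0)+b/T$.
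\end{lem}
\begin{proof}
We may assume $t\ge T$. The function $F(u)=\int_u^tm-b$ satisfies $F'=-m\le-F/T$ almost everywhere, and $F(0)\le Tm(0)$. Hence $F(u)\le Tm(0)e^{-u/T}$. Finally, $Tm(t)\le F(t-T)+b$.
\end{proof}
Taking $m(u)=\D(\rho_u)$ and $b=0$ proves \eqref{decay}.

\begin{proof}[Proof of Theorem \ref{thm:entropy}(a)]
First let $\rho_0$ be smooth and positive. Since $Z\succeq0$, Proposition \ref{prop:bochner} and \eqref{cond} give $\frac d{dt}(\D+\I_Z)\le-\kappa\I_S$. For each $s\ge0$, the function $t\mapsto Q_s\rho_t$ is again a solution of \eqref{FP}. As $\D+\I_Z\ge0$, integration in $t$ yields
\begin{equation}\label{scale}
\kappa\int_0^\infty\I_S(Q_s\rho_t)\,dt\le\D(Q_s\rho_0)+\theta\,\I_S(Q_s\rho_0).
\end{equation}
Along the heat flow, $\frac d{ds}\D(Q_s\rho)=-\I_S(Q_s\rho)$. Together with \eqref{LSI}, this gives
\[
\int_0^\infty\I_S(Q_s\rho)\,ds=\D(\rho),\qquad \int_0^\infty\D(Q_s\rho)\,ds\le\frac{\D(\rho)}{2\beta}.
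\]
We integrate \eqref{scale} over $s\in(0,\infty)$ and use Tonelli's theorem:
\[
\kappa\int_0^\infty\D(\rho_t)\,dt\le\Big(\frac1{2\beta}+\theta\Big)\D(\rho_0).
\]
For a general $\rho_0$, apply this to $Q_\varepsilon\rho_0$, whose entropy is at most $\D(\rho_0)$. As $\varepsilon\to0$, we have $Q_\varepsilon\rho_t\to\rho_t$ in $L^1$. Lower semicontinuity of $\D$ and Fatou's lemma give the same inequality. Thus $\Tent\le T$, and \eqref{decay} finishes the proof.
\end{proof}

\begin{rem}
The Lyapunov functional behind this proof is $\int_0^\infty(\D+\I_Z)(Q_s\rho)\,ds$. It keeps the directional information in $Z$, yet it is bounded by a multiple of $\D(\rho)$.
\end{rem}

\section{Construction of the auxiliary tensor}\label{sec:Z}

\subsection{Proof of Theorem \ref{thm:entropy}(b)}
Let $\mathfrak h$ be the Lie algebra generated by $X_0,\dots,X_k$. It consists of Killing fields, so it has finite dimension. Let $H$ be the closure, in the isometry group of $M$, of the group generated by their flows. The compact group $H$ acts on $V=\mathrm{Sym}^2\mathfrak h$, which contains $A$. We give $V$ an $H$-invariant inner product.

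Each $\Lie_{X_j}$ is skew-symmetric on $V$. Hence
\[
\langle\K v,v\rangle=-\sum_{i=1}^k\|\Lie_{X_i}v\|^2 .
\]
It follows that $\K$ and its transpose have the same kernel $V_0$, namely the common kernel of $\Lie_{X_0},\dots,\Lie_{X_k}$. This is the space of $H$-invariant vectors. Thus $\K$ is invertible on $V_0^\perp$, and the orthogonal projection of $A$ onto $V_0$ is
\[
\bar A=\sum_{i=1}^k\int_Hh_*X_i\otimes h_*X_i\,dh .
\]
The fields $h_*X_i$ span the smallest subspace that contains $X_1,\dots,X_k$ and is stable under $\ad X_0,\dots,\ad X_k$. This is the span of the fields in (H). Therefore $\bar A$ is positive definite at every point if and only if (H) holds.

Assume (H). By compactness, $\bar A\succeq\kappa S$ for some $\kappa>0$. Solve the finite linear system $\K Y=A-\bar A$ in $V_0^\perp$. Put $Z=Y+cS$, with $c$ large enough that $Z\succeq0$. Since $\K S=0$, we have $\mathfrak R=\bar A$, and \eqref{cond} holds for some $\theta$.

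Conversely, assume \eqref{cond}. The average over $H$ of any tensor of the form $\Lie_{X_j}Z'$ is zero. Averaging $\mathfrak R\succeq\kappa S$ therefore gives $\bar A\succeq\kappa S$, which implies (H). \qed

\subsection{Proof of Theorem \ref{thm:group}}
Here $\mathfrak h=\g$, the space $V_0$ consists of the $\Ad$-invariant tensors, and $S=\bar A$. So $S$ is positive definite and \eqref{lyapeq} is solvable, as claimed in Notation \ref{nota}. The number $\tau$ is the norm of $\K^{-1}$ on $V_0^\perp$. Theorem \ref{thm:entropy} gives $\Tent\le T_*$.

\medskip\noindent\textbf{Step 1: the lower bound.}
Apply \eqref{decay} to $1+\varepsilon f$, where $f$ is smooth with mean zero, and let $\varepsilon\to0$. After taking adjoints, we find that on mean zero functions in $L^2(\pi)$,
\[
\|e^{tL}\|\le\min\big\{1,e^{(1-t/\Tent)/2}\big\}.
\]
The space $V_0^\perp$ is an orthogonal sum of nontrivial irreducible representations. Matrix coefficients embed each of them isometrically into the mean zero functions, and this embedding carries $\K$ to $L$. So $e^{t\K}$ obeys the same bound on $V_0^\perp$, and
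\[
\tau\le\int_0^\infty\|e^{t\K}\|\,dt\le3\Tent .
\]

\noindent\textbf{Step 2: the size of $Y$.}
Since $A\succeq0$ and $\tr A=n$, we have $\|A-I\|_{\HS}\le\|A\|_{\HS}\le n$. Hence
\[
\lambda_{\max}(Y)-\lambda_{\min}(Y)\le\sqrt2\,\|Y\|_{\HS}\le\sqrt2\,n\tau .
\]

\noindent\textbf{Step 3: the size of $\beta$.}
The simple ideals of $\g$ are orthogonal, and the Ricci curvature is constant on each of them. Let $\g_1$ be an ideal on which it equals $\beta$. Let $n_1\ge3$ be its dimension and $P$ the projection onto it. Since $P$ is invariant, $\sum_{i\ge1}|PX_i|^2=\tr(PA)=\tr P=n_1$. Therefore
\begin{equation}\label{adsum}
\sum_{i=1}^k\|\ad PX_i\|_{\HS}^2=4\beta n_1 .
\end{equation}
Choose a unit vector $\xi\in\g_1$ that commutes with $X_0$, and put $v=\xi\xi^\ts$. Its projection onto $V_0$ is $P/n_1$, and $\|v-P/n_1\|_{\HS}^2=1-1/n_1\ge2/3$. A real skew-symmetric matrix $B$ satisfies $\|B\|^2\le\frac12\|B\|_{\HS}^2$. As $\Lie_{X_0}v=0$, we get
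\[
\|\K v\|_{\HS}\le4\sum_{i=1}^k\|\ad PX_i\|^2\le8\beta n .
\]
Thus $\sqrt{2/3}\le8\beta n\tau$, and so $\frac1{2\beta}\le5n\tau$. With Step 2, this gives $T_*\le7n\tau$. \qed

\section{Convergence from a point}\label{sec:point}
This section proves Theorem \ref{thm:mixing}. A point mass has infinite entropy, so Theorem \ref{thm:entropy} does not apply to it. We show that a short run of the heat flow hardly changes the law of $x_t$. We may then replace the point mass by a heat kernel, whose entropy is small enough.

Taking the trace in \eqref{cond} gives $\kappa\le1$. Multiplying $L$ by a positive constant divides $T$ by that constant and leaves $\kappa$ unchanged. To prove \eqref{TV}, we may therefore assume $T=1$. Then
\[
\theta\le\kappa,\qquad 2\beta\ge1 .
\]
By left invariance and convexity, it suffices to treat the solution $g_t$ that starts at the identity. Let $\mu_t$ be its law, and put $O_t=\Ad(g_t)$, an orthogonal matrix. For $\varepsilon\in(0,1]$, define
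\[
C_t=\int_0^tO_uAO_u^\ts\,du,\qquad J_t=(\varepsilon I+C_t)^{-1}.
\]
The matrix $2C_t$ is the Malliavin covariance of $g_t$ in a right-invariant frame. Note that $\tr C_t=nt$.

\subsection{The Malliavin covariance}
The quantity $\varepsilon\tr J_t$ is a smoothed count of the eigenvalues of $C_t$ below $\varepsilon$. We show that it decays at the same rate as the entropy.

\begin{lem}\label{lem:cov}
For all $t\ge0$,
\[
\varepsilon\,\E\tr J_t\le ne^{1-t}+\frac n\kappa\sqrt{\varepsilon t}.
\]
\end{lem}
\begin{proof}
Put $Z_u=O_uZO_u^\ts$. By It\^o's formula, its drift is
\[
O_u(\K Z)O_u^\ts\preceq\dot C_u-\kappa I .
\]
The process $J_u$ is bounded and continuously differentiable, with $\dot J_u=-J_u\dot C_uJ_u\preceq0$. Since $Z_u\succeq0$ and $J_u\succeq0$, we obtain
\[
\frac d{du}\E\tr(Z_uJ_u)\le\E\tr(\dot C_uJ_u)-\kappa\,\E\tr J_u .
\]
Here $\tr(\dot C_uJ_u)$ is the derivative of $\log\det(I+C_u/\varepsilon)$. By concavity of the logarithm, for $u\le t$,
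\[
0\le\log\det(I+C_u/\varepsilon)\le n\log(1+t/\varepsilon)\le n\sqrt{t/\varepsilon}.
\]
Let $m(u)=\varepsilon\,\E\tr J_u$. This function is nonincreasing, and $m(0)=n$. Integrate the differential inequality from $u$ to $t$, and use $0\preceq Z_u\preceq\theta I\preceq\kappa I$. The result is
\[
\int_u^tm\le m(u)+\frac n\kappa\sqrt{\varepsilon t}.
\]
Now apply Lemma \ref{lem:int}.
\end{proof}

\subsection{Integration by parts}
Fix $t\ge1$. Put $U=C_tJ_t=I-\varepsilon J_t$ and $\chi=\det U$. The eigenvalues of $U$ lie in $[0,1]$, so
\begin{equation}\label{chi}
0\le1-\chi\le\varepsilon\tr J_t .
\end{equation}

\begin{lem}\label{lem:ibp}
For all $f\in C^\infty(G)$ and $\xi\in\g$,
\[
\big|\E\big[\chi\,\big(f(e^\xi g_t)-f(g_t)\big)\big]\big|\le K|\xi|\,\|f\|_\infty,\qquad K^2=19\,\beta\,n^6t^4\varepsilon^{-4}.
\]
\end{lem}
\begin{proof}
Write $\nabla_{u,i}$ for the Malliavin derivative with respect to $W^i$ at time $u$, and $\delta$ for its adjoint. For a Malliavin differentiable process $h$ in $L^2([0,t];\mathbb R^k)$, we use the inequality $\E\delta(h)^2\le\E\|h\|^2+\E\|\nabla h\|^2$ \cite[Proposition 1.3.1]{Nualart}.

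In a faithful matrix representation, $g_t$ solves a linear SDE. Hence $\nabla_{u,i}g_v=\sqrt2\,(O_uX_i)\,g_v$ for $u\le v$, and this derivative vanishes for $u>v$. Put $w_i=\|\ad X_i\|_{\HS}$. Then $\|\nabla_{u,i}O_v\|\le\sqrt2\|\ad X_i\|\le w_i$. Since $\g$ is simple, \eqref{adsum} gives $\sum_iw_i^2=4\beta n$. From $\|A\|\le n$, we obtain
\[
\|\nabla_{u,i}C_t\|\le2ntw_i,\qquad \|\nabla_{u,i}J_t\|\le\frac{2ntw_i}{\varepsilon^2},\qquad \|\nabla_{u,i}U\|\le\frac{2ntw_i}\varepsilon .
\]
The adjugate $\adj U$ is the transpose of the matrix of $\bigwedge^{n-1}U$ in an orthonormal basis. As $\|U\|\le1$, it satisfies $\|\adj U\|\le1$ and $\|\nabla_{u,i}\adj U\|\le(n-1)\|\nabla_{u,i}U\|$.

Let $\xi$ be a unit vector, and put $\eta=J_t(\adj U)\xi$. Then
\[
C_t\eta=\chi\xi,\qquad |\eta|\le\frac1\varepsilon,\qquad |\nabla_{u,i}\eta|\le\frac{2n^2tw_i}{\varepsilon^2}.
\]
Define $h_{v,j}=\langle O_vX_j,\eta\rangle/\sqrt2$. The product rule gives
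\[
|\nabla_{u,i}h_{v,j}|\le\frac3{\sqrt2}\,|X_j|\,w_i\,n^2t\,\varepsilon^{-2}.
\]
Using $\sum_{j\ge1}|X_j|^2=n$ and $2\beta\ge1$, we get
\[
\|h\|^2\le\frac{nt}{2\varepsilon^2}\le\frac{\beta nt}{\varepsilon^2},\qquad \|\nabla h\|^2\le\frac{18\,\beta n^6t^4}{\varepsilon^4}.
\]
Thus $\E\delta(h)^2\le K^2$.

Let $\hat\xi f(g)=\frac d{dr}\big|_{r=0}f(e^{r\xi}g)$. The chain rule and the identity $C_t\eta=\chi\xi$ give $\langle\nabla[f(g_t)],h\rangle=\chi\,\hat\xi f(g_t)$. By duality,
\[
\big|\E[\chi\,\hat\xi f(g_t)]\big|=\big|\E[f(g_t)\delta(h)]\big|\le K\|f\|_\infty .
\]
Apply this to the functions $g\mapsto f(e^{r\xi}g)$ and integrate in $r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mixing}}
Let $q_s$ be the heat kernel of the bi-invariant metric, based at the identity. The Ricci curvature is nonnegative. The Laplacian comparison $\Delta d^2\le2n$ and the Li--Yau inequality $\Delta\log q_s\ge-n/(2s)$ \cite{LY} therefore give
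\[
\int d(e,y)^2q_s(y)\,d\pi(y)\le2ns,\qquad \I_S(q_s)\le\frac n{2s}.
\]
Integrate the second bound up to time $1/(2\beta)$, and use \eqref{LSI} at that time. For $2\beta s\le1$, this yields
\begin{equation}\label{Dq}
\D(q_s)\le\frac n2\Big(1+\log\frac1{2\beta s}\Big).
\end{equation}

Define a measure $\nu$ by $\nu(f)=\E[\chi f(g_t)]$. By \eqref{chi}, $\|\mu_t-\nu\|_1\le\varepsilon\,\E\tr J_t$. Every $y\in G$ is of the form $e^\xi$ with $|\xi|=d(e,y)$. Averaging Lemma \ref{lem:ibp} against $q_s$ therefore gives $\|\nu-q_s*\nu\|_1\le K\sqrt{2ns}$. The measure $q_s*\mu_t$ is the law of $x_t$ for the initial density $q_s$. By Theorem \ref{thm:entropy}, Pinsker's inequality and the triangle inequality,
\begin{equation}\label{three}
\|\mu_t-\pi\|_1\le2\varepsilon\,\E\tr J_t+K\sqrt{2ns}+\sqrt{2e^{1-t}\D(q_s)} .
\end{equation}

The bound \eqref{TV} is trivial if $e^t<n$. Assume $e^t\ge n\ge3$, so that $t\ge1$. Choose
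\[
\ell=t+\log\frac1\kappa,\qquad \varepsilon=e^{-3\ell},\qquad 2\beta s=e^{-27\ell},
\]
and put $a=\sqrt{n\ell e^{-t}}$. We estimate the three terms of \eqref{three}.
\begin{itemize}
\item Lemma \ref{lem:cov} and $t\le e^t$ bound the first term by $2(e+1)ne^{-t}\le8a$.
\item Since $n,t\le e^\ell$, the square of the second term is at most $19e^{-4\ell}\le e^{-t}\le a^2$.
\item By \eqref{Dq}, $\D(q_s)\le14n\ell$. So the third term is at most $\sqrt{28e}\,a\le9a$.
\end{itemize}
The sum is at most $18a$, which proves \eqref{TV}.

We return to general $T$. At $t/T=\log n+\log\log(n/\kappa)+10$, we have
\[
1+\frac tT+\log\frac1\kappa\le13\log\frac n\kappa .
\]
The square of the right side of \eqref{TV} is then at most $18^2\cdot13\,e^{-10}<\frac14$. This is the first bound on $\tmix$. The choice $\kappa=1$, $T=T_*\le7n\tau$ gives the second.

Finally, on $V_0^\perp$ the operator $e^{t\K}$ is the integral of an orthogonal representation of $G$ against $\mu_t-\pi$. Its norm is therefore at most $\frac12$ for $t\ge\tmix$, and it is at most $1$ for all $t$. The semigroup property gives $\tau\le\int_0^\infty\|e^{t\K}\|\,dt\le2\tmix$. \qed

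\section{Further discussions on other inequalities}\label{sec:further}
Assume $X_0=0$ and (H). A path with $\dot x=\sum_iu_iX_i(x)$ is called horizontal, and its length is $\int|u|\,dt$. Let $W_A$ be the quadratic Wasserstein distance for the resulting sub-Riemannian distance. This is the transport geometry behind the density manifold of \cite{FL}. The argument of Otto and Villani \cite{OV} gives a transport inequality from the entropy time alone.

\begin{prop}\label{prop:talagrand}
Every density $\rho$ satisfies $W_A(\rho\,\pi,\pi)^2\le5\,\Tent\,\D(\rho)$.
\end{prop}
\begin{proof}
The distance is bounded, so $L^1$ convergence implies $W_A$ convergence. Replacing $\rho$ by $Q_\varepsilon\rho$, we may assume that $\rho_0=\rho$ is smooth and positive. Equation \eqref{FP} transports $\rho_t$ along the horizontal field $-\sum_i(X_i\log\rho_t)X_i$. Write $T=\Tent$. By the Minkowski and Cauchy--Schwarz inequalities,
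\[
W_A(\rho\,\pi,\pi)^2\le\Big(\int_0^\infty\sqrt{\I_A(\rho_t)}\,dt\Big)^2\le T\int_0^\infty\Big(1+\frac tT\Big)^2\I_A(\rho_t)\,dt .
\]
The last integral equals $\D(\rho)+\frac2T\int_0^\infty(1+t/T)\D(\rho_t)\,dt$. By the definition of $T$, we have $\int_0^\infty\D(\rho_t)\,dt\le T\D(\rho)$ and $\int_0^\infty t\,\D(\rho_t)\,dt\le T^2\D(\rho)$. So this integral is at most $5\D(\rho)$.
\end{proof}

\begin{cor}[Cost of synthesizing a unitary]
Let $X_1,\dots,X_k$ generate $\mathfrak{su}(N)$. For every $g\in SU(N)$ and $\varepsilon>0$, there is a horizontal path from the identity that ends within $\varepsilon$ of $g$ in operator norm and has length at most
\[
17\,N^2\sqrt{\tau\log(1+4/\varepsilon)} .
\]
\end{cor}
\begin{proof}
Let $B\subset SU(N)$ be the closed operator norm ball of radius $\varepsilon/2$ about the identity. The volumetric covering bound in $\mathbb R^{2N^2}$ gives $\pi(B)\ge(1+4/\varepsilon)^{-2N^2}$. By Proposition \ref{prop:talagrand} and $\Tent\le7N^2\tau$, the uniform laws on $B$ and $Bg$ are at $W_A$ distance at most
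\[
N^2\sqrt{280\,\tau\log(1+4/\varepsilon)} .
\]
So some $x\in B$ and $y\in Bg$ are joined by a horizontal path of the stated length. Translate this path on the left by $x^{-1}$. Its endpoint $x^{-1}y$ is within $\varepsilon$ of $g$.
\end{proof}

\appendix
\section{Appendix: A lower bound for few noise fields}
\begin{prop}\label{prop:lower}
Consider a sequence of left-invariant equations on $SU(N)$, $N\to\infty$. Assume that $X_0=0$, that $k=N^{o(1)}$, and that each matrix $X_i$ has operator norm at most $1$. Then $\Tent\ge N^{2-o(1)}$ and $\tmix\ge N^{2-o(1)}$.
\end{prop}
\begin{proof}
We regard complex matrices as a real Euclidean space with the norm $\|x\|_2^2=\tr(x^*x)/N$. All distances below refer to this norm. We show that the solution $g_t$ started at the identity stays close to a small finite set.

\medskip\noindent\textbf{Step 1: short times.}
Let $E_m$ be the real span of the words of length at most $m$ in $X_1,\dots,X_k$, with $E_m=0$ for $m<0$. For $m\ge0$, its dimension is at most $(k+1)^m$. Let $p_m$ be the projection onto $E_m^\perp$. Then $\|p_m(xX_i)\|_2\le\|p_{m-1}x\|_2$. In It\^o form,
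\[
dg_t=\sum_ig_tX_i^2\,dt+\sqrt2\sum_ig_tX_i\,dW_t^i .
\]
For $h>0$, put $a_m=\sup_{u\le h}(\E\|p_mg_u\|_2^2)^{1/2}$. Then $a_{-1}=a_{-2}=1$, and It\^o's isometry gives
\[
a_m\le kh\,a_{m-2}+\sqrt{2kh}\,a_{m-1}\qquad(m\ge0).
\]
If $r=2\sqrt{kh}\le1$, induction yields $a_m\le r^{m+1}$.

Fix $m\ge1$, and choose $h$ so that $r^{m+1}=N^{-3}$. The unit ball of $E_m$ has an $N^{-3}$-net with at most $(3N^3)^{(k+1)^m}$ points. Replace each of them by a nearest point of $SU(N)$. We obtain a set $\Sigma\subset SU(N)$ with
\[
\log|\Sigma|\le N^{o(1)},\qquad \E\dist(g_h,\Sigma)\le4N^{-3}.
\]

\noindent\textbf{Step 2: long times.}
Put $j=\lfloor N^{2-1/m}\rfloor$ and $t=jh\ge N^{2-7/m-o(1)}$. The matrix $g_t$ is a product of $j$ copies of $g_h$. Let $\Sigma^j$ be the set of products of $j$ elements of $\Sigma$. Since the norm is bi-invariant, $\E\dist(g_t,\Sigma^j)\le4/N$.

Let $\mathcal U$ be the set of points of $SU(N)$ within distance $1$ of $\Sigma^j$. If $x_0$ is within distance $\frac12$ of the identity, then $x_t=x_0g_t$ lies in $\mathcal U$ with probability at least $1-8/N$.

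The metric induced by $\|\cdot\|_2$ has Ricci curvature $N^2/2$. So a $1$-Lipschitz function of mean zero exceeds $\frac12$ with probability at most $e^{-N^2/16}$ \cite[Sections 5.4 and 5.7]{BGL}. Apply this to $\operatorname{Re}\tr(g)/N$, which is at least $\frac12$ when $\|g-I\|_2\le1$. Each ball of radius $1$ thus has measure at most $e^{-N^2/16}$. Since $j\log|\Sigma|=o(N^2)$, we get $\pi(\mathcal U)\le e^{-N^2/17}$ for large $N$. Hence $\tmix\ge t$.

\medskip\noindent\textbf{Step 3: entropy.}
Let $\rho_0$ be uniform on the ball of radius $\frac12$ about the identity. At most $5^{2N^2}$ translates of this ball cover $SU(N)$, so $\D(\rho_0)\le4N^2$. By Step 2, for large $N$,
\[
\D(\rho_t)\ge\Big(1-\frac8N\Big)\frac{N^2}{17}-\log2\ge\frac{N^2}{18}.
\]
Now \eqref{decay} gives $\Tent\ge t/(1+\log72)$. Since $m$ is arbitrary, both claims follow.
\end{proof}

\end{document}
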